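# Accurate semi-supervised clustering by removing smallest balls

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gamlath, Huang and Svensson showed that few same-cluster queries suffice to find a $k$-means or $k$-median clustering that is both $(1+\varepsilon)$-approximate and $(1-\varepsilon)$-accurate. We give a short proof of a stronger statement. The algorithm repeatedly takes the smallest ball containing a $3/(4k)$ fraction of the remaining points, learns its labels, and removes it. It needs no initial approximate solution and no ring decomposition. The error required of the learner improves from order $\varepsilon^4$ to order $\varepsilon^2$ for $k$-means, and from order $\varepsilon^2$ to order $\varepsilon$ for $k$-median. A separate short argument improves their Euclidean query bound that is independent of the number of points, and extends it to finite metrics.

## 1. Setting and results

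Let $P$ be a set of $n$ points, $Q$ a set of candidate centers, and $d$ a metric on $P\cup Q$. A *clustering* is a labeling $g:P\to[k]$ together with centers $c_1,\dots,c_k\in Q$. Its cost is $\sum_{x\in P}d(x,c_{g(x)})^p$, where $p=1$ for $k$-median and $p=2$ for $k$-means. We exclude trivial cases by assuming $k,n\ge2$. Logarithms are to base 2.

Fix an optimal clustering, with labeling $f$, clusters $O_i=f^{-1}(i)$, centers $o_i$ and cost $\mathrm{OPT}$. A *same-cluster query* asks whether $f(x)=f(y)$. Call a clustering **$\varepsilon$-good** if it costs at most $(1+\varepsilon)\mathrm{OPT}$ and, up to a permutation of the labels, disagrees with $f$ on at most $\varepsilon n$ points.

As in [GHS], a *learner with sample complexity $m$* is an algorithm with the following guarantee, for every optimal labeling $f$ and every nonempty $T\subseteq P$. Given the instance and at least $m(\eta,\delta)$ independent uniform samples from $T$, labeled by $f$, it outputs a labeling that, with probability at least $1-\delta$, errs on at most $\eta|T|$ points of $T$. We suppress the dependence of $m$ on $Q$. The learner is *non-inventive* if it only outputs labels that occur in its sample.

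### Previous results

Ashtiani, Kushagra and Ben-David [AKB] introduced this model and obtained exact recovery under a margin assumption. Ailon, Bhattacharya, Jaiswal and Kumar [ABJK] obtained cost $(1+\varepsilon)\mathrm{OPT}$ for Euclidean $k$-means without that assumption, but with no accuracy guarantee. The main theorem of Gamlath, Huang and Svensson gives both guarantees.

> **Theorem** ([GHS, Theorems 1 and 11]). Suppose we have a non-inventive learner with zero error on its sample, a constant-factor approximation algorithm, and a PTAS for the problem with one center. Then, for $\varepsilon,\delta\in(0,1)$, a polynomial-time algorithm finds an $\varepsilon$-good clustering with probability at least $1-\delta$ using
> $$O\big(k^2\log n\cdot m(\varepsilon^{2p},\,\delta/(k\log n))\big)$$
> same-cluster queries.

This statement suppresses a constant inside $m$. For $k$-means, its proof uses the error parameter $\varepsilon^4/(288\alpha)^2$, where $\alpha$ is the approximation factor.

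The proof in [GHS] is the only one I know. It computes an $\alpha$-approximation and splits each cluster into an inner ball, with radius tuned to $\varepsilon$, and $O(\log n)$ rings. It learns on each piece, and bounds the cost of errors separately for balls and rings.

### What is new

**Theorem 1.** *Suppose we have a non-inventive learner and a PTAS for the problem with one center. Let $\varepsilon,\delta\in(0,1)$ and $0<\eta\le\frac14(\varepsilon/40)^p$. The algorithm of Section 2 finds an $\varepsilon$-good clustering with probability at least $1-\delta$ using at most*
$$k^2\log n\cdot m\big(\eta,\,\delta/(k\log n)\big)$$
*same-cluster queries. Apart from calls to the two subroutines, its running time is polynomial in the input size and the sample size.*

Taking $\eta$ of order $\varepsilon^{2p}$ recovers the theorem of [GHS] in full. In particular, their value $\varepsilon^4/(288\alpha)^2$ is admissible. Theorem 1 also permits $\eta$ of order $\varepsilon^p$, and it drops two hypotheses: the approximation algorithm and zero sample error.

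The simplification is that one pigeonhole estimate replaces the approximate solution, the tuned radii, the rings and the two-case cost calculation. The same argument handles both objectives.

I keep from [GHS] the idea of learning on pieces of small diameter, and the one-line inequality (1), which is proved below. Greedy removal is an old idea too. Smallest balls are removed in quorum clustering [CDHKS], and a fixed fraction of the remaining points is removed in successive sampling [MP]. Partitions with a bound like (3), built from rings, appear in Chen's coreset construction [C].

Section 2 is the entire proof of Theorem 1 and uses no result from these papers. Section 3 is a supplement on query bounds independent of $n$.

## 2. Proof of Theorem 1

We can obtain the label of a point with at most $k$ same-cluster queries, by comparing it with one representative of each cluster seen so far. Give each newly seen cluster a uniformly random unused name in $[k]$. This simulates access to $\pi\circ f$ for a uniformly random permutation $\pi$. We condition on $\pi$ and write $f$ for $\pi\circ f$.

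### Algorithm

Start with $T=P$. While $T$ is nonempty:

1. Put $b=\lceil 3|T|/(4k)\rceil$. Choose $z\in T$ and a set $B\subseteq T$ of $b$ points so that $\max_{x\in B}d(z,x)$ is as small as possible. (Try every $z$ with its $b$ nearest points in $T$.)
2. Run the learner on $m(\eta,\delta/(k\log n))$ labeled uniform samples from $B$. Define $g$ on $B$ to be its output.
3. Remove the *block* $B$ from $T$.

Output $g$, with a $(1+\varepsilon/3)$-approximate center for each of its clusters.

### Analysis

Let $D(x)=d(x,o_{f(x)})$, so that $\|D\|_p^p=\mathrm{OPT}$. By optimality, $D(x)=\min_i d(x,o_i)$, and hence $D(s)\le D(x)+d(x,s)$ for all $x,s\in P$. Define the *excess* $e(x)=d(x,o_{g(x)})-D(x)\ge0$. If $g(x)=f(s)$, then $d(x,o_{g(x)})\le d(x,s)+D(s)$. Therefore
$$
e(x)\le 2\,d(x,s)\qquad\text{whenever } g(x)=f(s). \tag{1}
$$

**There are few blocks.** Each round multiplies $|T|$ by at most $1-3/(4k)\le2^{-1/k}$. If there are $N\ge2$ rounds, at least two points survive the first $N-2$ of them. Thus $2\le n\,2^{-(N-2)/k}$, which gives $N\le k\log n$.

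This proves the query bound. By a union bound, with probability at least $1-\delta$ every block $B$ has at most $\eta|B|$ mislabeled points. Assume this from now on. Then $g$ has at most $\eta n\le\varepsilon n$ errors.

**The blocks are small.** Sort the values $D(x)$, $x\in P$, as $D_1\ge\dots\ge D_n$. Consider a round with $|T|=t$, and put $R=D_{\lceil t/4\rceil}$. Fewer than $t/4$ points have $D(x)>R$. By pigeonhole, some optimal center has at least $\lceil 3t/(4k)\rceil=b$ points of $T$ within distance $R$. These points are within $2R$ of one another, so the minimum in step 1 is at most $2R$. Hence
$$
\operatorname{diam}B\le 4D_{\lceil t/4\rceil}. \tag{2}
$$
Number the points $n,n-1,\dots,1$ in order of removal. Point $i$ is removed in a round with $t\ge i$, so (2) gives
$$
\sum_B|B|\,(\operatorname{diam}B)^p\;\le\;\sum_{i=1}^n\big(4D_{\lceil i/4\rceil}\big)^p\;\le\;4^{p+1}\,\mathrm{OPT}. \tag{3}
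$$

**The errors are cheap.** A correctly labeled point has excess zero. Since the learner is non-inventive, a mislabeled point of $B$ receives the true label of some $s\in B$. By (1), its excess is at most $2\operatorname{diam}B$. So, by (3),
$$
\|e\|_p^p\le\sum_B\eta|B|\,(2\operatorname{diam}B)^p\le4\cdot8^p\,\eta\,\mathrm{OPT}\le(\varepsilon/5)^p\,\mathrm{OPT}.
$$
With the centers $o_i$, the labeling $g$ costs $\|D+e\|_p^p$. By the triangle inequality for $\|\cdot\|_p$, the output therefore costs at most
$$
(1+\varepsilon/3)\big(\|D\|_p+\|e\|_p\big)^p\le(1+\varepsilon/3)(1+\varepsilon/5)^p\,\mathrm{OPT}\le(1+\varepsilon)\,\mathrm{OPT}. \tag{4}
$$
This proves Theorem 1. ∎

**Other exponents.** It is remarked in [GHS] that any fixed exponent $p>0$ can be handled. Our blocks do not depend on $p$, and the bound $\sum_x e(x)^p\le4\cdot8^p\eta\,\mathrm{OPT}$ holds for every $p>0$. For $p\ge1$, the same last step shows that $\eta=c_p\varepsilon^p$ suffices, for a constant $c_p>0$. For $p<1$, the inequality $(D+e)^p\le D^p+e^p$ shows that $\eta=\varepsilon/64$ suffices.

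## 3. Supplement: removing the dependence on $n$

As in [GHS], assume now that there are *no boundary points*: $d(x,o_i)<d(x,o_j)$ whenever $x\in O_i$ and $j\ne i$. For $k$-means in $\mathbb R^r$, Theorem 2 of [GHS] builds on [ABJK] to obtain the query bound
$$
O\big(k^4/(\varepsilon^2\delta)+k^9\varepsilon^{-4}\log(1/\delta)+k\cdot m(\varepsilon^4/k,\delta)\big).
$$
With their bound on $m$, the last term is at least of order $k^4r\,\varepsilon^{-4}\log(k/\varepsilon)$. They ask whether the dependence on $n$ can also be removed in finite metrics. The next theorem improves their bound and answers that question.

**Theorem 2.** *Let $p\in\{1,2\}$. Consider an instance without boundary points that is either Euclidean, with $Q=\mathbb R^r$, or a finite metric. Put $v=r+1$ in the first case and $v=2\log|Q|$ in the second. A polynomial-time algorithm finds an $\varepsilon$-good clustering with probability at least $1-\delta$ using*
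$$O\big(k^3\varepsilon^{-2p}\,(v\log(k/\varepsilon)+\log(1/\delta))\big)$$
*same-cluster queries.*

This section uses three standard facts.

- In polynomial time one can find $k$ centers of cost at most $\alpha\,\mathrm{OPT}$, for an absolute constant $\alpha$ [AGKMMP, ANSW]. In the Euclidean case one may first restrict the centers to $P$, losing a factor of at most $2^p$.
- The problem with one center has a PTAS: use enumeration, the centroid, or [CLMPS].
- The $\varepsilon$-net theorem [HW, BEHW]: let $\mu$ be a distribution on a finite set, and $\mathcal F$ a family of subsets of VC dimension at most $v$, where $v\ge1$. With probability at least $1-\beta$, a sample of $O(\gamma^{-1}(v\log(2/\gamma)+\log(1/\beta)))$ independent points from $\mu$ meets every member of $\mathcal F$ of measure greater than $\gamma$.

The idea is to learn once, under a mixture of uniform sampling and the distance-weighted sampling of [AV]. We accept a prediction only when a nearby sample has the predicted label.

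**Proof.** Put $L=80/\varepsilon$ and $\eta=(\varepsilon/40)^{2p}/(2\alpha)$. Compute an $\alpha$-approximate set $C\subseteq Q$ of centers. Its cost $V$ satisfies $\mathrm{OPT}\le V\le\alpha\,\mathrm{OPT}$. If $V=0$, then $n\le k$ and we query every label. Otherwise define
$$
w(x)=\big(d(x,C)^p+V/n\big)^{1/p},\qquad \mu(x)=\frac{w(x)^p}{2V}.
$$
Then $\mu$ is a probability distribution on $P$.

For each $c\in C$, query the label of one point of $P$ nearest to $c$. For $x\in P$, let $a(x)$ be the point queried for the center nearest to $x$. Then $d(x,a(x))\le2d(x,C)\le2w(x)$.

*Learning.* We use the standard all-pairs reduction, as [GHS] do. In the Euclidean case, let $\mathcal H$ consist of the intersections of $P$ with open halfspaces. In the finite case, let it consist of the sets $\{x\in P:d(x,q)<d(x,q')\}$ for $q,q'\in Q$. In both cases $\mathcal H$ has VC dimension at most $v$.

Draw a labeled sample $S$ from $\mu$, of the size given by the $\varepsilon$-net theorem for $\gamma=\eta/k^2$ and $\beta=\delta/k^2$. No further queries are made, so the query bound holds.

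For each $i<j$, find $H_{ij}\in\mathcal H$ containing $S\cap O_i$ and avoiding $S\cap O_j$. Such a set exists because there are no boundary points, and linear programming or enumeration finds one. At a point $x$, say that $i$ *beats* $j$ if $x\in H_{ij}$, and that $j$ beats $i$ otherwise. Let $h(x)$ be the label that beats all others, or $1$ if there is none. Define
$$
g(x)=\begin{cases}
h(x)&\text{if some }s\in S\text{ has }f(s)=h(x)\text{ and }d(x,s)\le Lw(x),\\
f(a(x))&\text{otherwise.}
\end{cases}
$$
Output $g$ with $(1+\varepsilon/3)$-approximate centers.

*Bad points.* Let $D$ and $e$ be as in Section 2. Call a point *bad* if it lies in one of the sets
$$
E_{ij}=(O_i\setminus H_{ij})\cup(O_j\cap H_{ij}),\qquad
E_i=\{x\in O_i: D(x)<D(s)\text{ for all }s\in S\cap O_i\}.
$$
There are at most $k^2$ of these sets, and none meets $S$. Each belongs to a family, fixed before sampling, of VC dimension at most $v$. For $E_{ij}$ the family is $\{(H\triangle O_i)\cap(O_i\cup O_j):H\in\mathcal H\}$. For $E_i$ it is the chain of sublevel sets of $D$ on $O_i$. Hence, with probability at least $1-\delta$, the bad points have measure at most $\eta$, that is,
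$$
\sum_{x\text{ bad}}w(x)^p\le2\eta V. \tag{5}
$$

Now suppose that $x$ is not bad but $g(x)\ne f(x)$. Since $x$ is not bad, $h(x)=f(x)$, and some $s\in S$ in the cluster of $x$ has $d(x,s)\le D(x)+D(s)\le2D(x)$. The prediction $h(x)$ was rejected, so
$$
g(x)=f(a(x))\qquad\text{and}\qquad w(x)<2D(x)/L. \tag{6}
$$

*Accuracy.* By (5) and (6), the sum of $w(x)^p$ over all mislabeled points is at most $2\eta V+(2/L)^p\,\mathrm{OPT}\le\varepsilon V$. Each term is at least $V/n$, so there are at most $\varepsilon n$ such points.

*Cost.* By (1), every point has $e(x)\le2Lw(x)$. By (1) and (6), a mislabeled point that is not bad has $e(x)\le4w(x)\le8D(x)/L$. Together with (5), this gives
$$
\|e\|_p\le\Big(\frac8L+2L(2\alpha\eta)^{1/p}\Big)\|D\|_p=\frac\varepsilon5\,\|D\|_p .
$$
The calculation (4) completes the proof. ∎
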